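\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.65cm]{geometry}

\makeatletter
\let\c@definition\c@theorem
\let\c@lemma\c@theorem
\let\c@remark\c@theorem
\let\c@example\c@theorem
\let\c@proposition\c@theorem
\makeatother

\newcommand{\G}{\mathcal{G}}
\newcommand{\Gc}{\mathcal{G}^{\circ}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\lift}{\widehat{\sigma}}

\title{Equilibria in Quantitative Reachability/Safety Games
  by Erasing Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Brihaye, Bruy\`ere and De~Pril proved that every quantitative
  multiplayer reachability/safety game on a finite graph has a
  finite-memory Nash equilibrium. We give a short, self-contained proof:
  stop the game at the first repeated vertex, solve it by backward
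  induction, and let the players forget each cycle as soon as it closes.
  No zero-sum game and no punishment mechanism is needed. The same
  construction handles weighted edges, gives finite-memory secure
  equilibria in reachability games, and preserves the type of a given
  equilibrium.
\end{abstract}

\section{Introduction}

\paragraph{General framework.}
A system of interacting components can be modeled as a game in which
several players move a token through a finite graph. In a quantitative
reachability/safety game, each player has a set of target vertices. Some
players want to visit their target as early as they can, and the others
as late as they can, ideally never. Since these objectives need not be
opposed, one looks for equilibria, and preferably for equilibria that
finite automata can implement.

\paragraph{Related work.}
The main theorem of Brihaye, Bruy\`ere and De~Pril~\cite{BBD12} states
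that these games always have a finite-memory Nash equilibrium. For
reachability objectives, they also treat positive weights on the edges
and two-player secure equilibria, and they show that an equilibrium can
be made finite-memory without changing the set of players who reach
their target. Their existence proof applies Kuhn's theorem to the game
cut at a suitable depth and repeats a well-placed cycle of the outcome.
Deviations are then deterred by two kinds of punishment, one of which
comes from zero-sum reachability games.

The simplest earlier proof that we know is that of Brihaye, De~Pril and
Schewe~\cite{BDS13}, which covers many cost functions and gives linear
memory. It imports the theorem that the quantitative zero-sum game of
one player against all the others has a value, and that both sides have
memoryless strategies which are optimal from every vertex. Each player
follows his optimal strategy and watches for a first deviator, against
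whom the others then switch to their optimal coalition strategy.
Punishment also underlies the transfer theorems of~\cite{LP18} and the
graph-independent memory bounds of~\cite{Mai24}. Memoryless equilibria
have been studied in other settings, such as games that end once any
target is visited~\cite{Keh18} and qualitative games with randomized
strategies~\cite{AMS26}.

Secure equilibria were introduced in~\cite{CHJ06}. In quantitative
reachability games with more than two players, their existence was
proved in~\cite{DFKSV14}, and finite memory then suffices
by~\cite{BBDG13}.

Finally, the tool that we use is classical. Stopping a game at its first
cycle, and returning to the infinite game by erasing cycles, is the
method of Ehrenfeucht and Mycielski~\cite{EM79} for zero-sum mean-payoff
games. Aminof and Rubin~\cite{AR14} develop it into a general transfer
theorem for winning strategies. As we recall it, the work of
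Alpern~\cite{Alp91} also considers multiplayer games stopped at a
repetition, in connection with average payoffs.

\paragraph{Our contribution.}
We observe that, for reachability and safety costs, erasing cycles turns
\emph{every} Nash equilibrium of the first-cycle game into a
finite-memory Nash equilibrium of the infinite game. Indeed, a player
who can reach his target can do so at least as cheaply without a cycle,
and a player who can close a cycle before meeting his target has avoided
it altogether in the first-cycle game.

This gives a proof of the main theorem of~\cite{BBD12} that rests on
backward induction alone. Compared with~\cite{BDS13}, it dispenses with
the values and memoryless determinacy of infinite zero-sum games, with
the detection of deviations, and with the switch to coalition
strategies. The equilibrium is defined by one formula, from which
finiteness of the memory can be read off. A few more lines give the
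remaining theorems of~\cite{BBD12}, and secure equilibria for any number
of players. Our contribution is the argument, not the existence
statements. As in~\cite{BBD12}, and unlike in~\cite{BDS13}, the memory
that we obtain is not polynomially bounded.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} introduces the games, with safety objectives and
weights included from the start. Section~\ref{sec:NE} deals with Nash
equilibria; the whole proof of the main theorem is in
Section~\ref{sub:ex}. Section~\ref{sec:SE} deals with secure equilibria.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

\begin{definition}
  A \emph{quantitative multiplayer reachability/safety game}~$\G$, or
  \emph{game} for short, consists of
  \begin{itemize}
  \item[\textbullet] a finite set $\Pi$ of players, partitioned into
    reachability players~$\Pi_r$ and safety players~$\Pi_s$,
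  \item[\textbullet] a finite directed graph $(V,E)$ in which every
    vertex has a successor, an initial vertex~$v_0$, and a partition
    $(V_i)_{i\in\Pi}$ of~$V$, where player~$i$ moves at the vertices
    of~$V_i$,
  \item[\textbullet] for each player~$i$, a target $F_i\subseteq V$ and
    a weight function $w_i\colon E\to\mathbb{R}_{\ge0}$.
  \end{itemize}
  It is a \emph{reachability game} if $\Pi_s=\emptyset$.
\end{definition}
The games of~\cite{BBD12} are those whose weights all equal~$1$, together
with the reachability games whose weights are positive.

Finite paths from~$v_0$ are called \emph{histories}, and infinite ones
\emph{plays}. We write $h\le x$ if the history~$h$ is a prefix of the
history or play~$x$. The last vertex of~$h$ is $\Last(h)$, and $w_i(h)$
is the sum of $w_i$ over the edges of~$h$. For a history or play~$x$,
let $D_i(x)=w_i(h)$, where $h$ is the shortest prefix of~$x$ ending
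in~$F_i$, and let $D_i(x)=+\infty$ if $x$ does not visit~$F_i$. Thus
\begin{equation}\label{eq:prefix}
  h\le x \quad\Longrightarrow\quad D_i(x)\le D_i(h),
  \text{ with equality if $h$ visits $F_i$ or $x$ does not.}
\end{equation}
Player~$i$ wants to minimize his \emph{cost}
\[
  \Cost_i(x)=\begin{cases}
    \phantom{-}D_i(x) & \text{if } i\in\Pi_r,\\
    -D_i(x) & \text{if } i\in\Pi_s.
  \end{cases}
\]
The \emph{cost profile} of~$x$ is $\Cost(x)=(\Cost_i(x))_{i\in\Pi}$.

A \emph{strategy profile}~$\tau$ assigns to each history~$h$ a successor
$\tau(h)$ of $\Last(h)$. The \emph{strategy}~$\tau_i$ of player~$i$ is
its restriction to the histories ending in~$V_i$. The profile is
\emph{finite-memory} if $\tau(h)$ is determined by the state that some
finite deterministic automaton reaches on reading~$h$.

A history or play~$x$ is \emph{consistent} with~$\tau_i$ if $v=\tau(h)$
whenever $hv\le x$ and $\Last(h)\in V_i$. The \emph{outcome} of~$\tau$ is
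the unique play consistent with every~$\tau_i$. The cost profile
of~$\tau$ is that of its outcome, and the \emph{type} of~$\tau$ is the
set of players whose target the outcome visits, that is, whose cost is
finite. We say that $x$ is consistent with~$\tau_{-j}$ if it is
consistent with~$\tau_i$ for all $i\neq j$. The plays consistent
with~$\tau_{-j}$ are exactly those that player~$j$ can obtain by changing
his own strategy, so equilibria can be defined as follows.

\begin{definition}\label{def:NE}
  A profile~$\tau$ with outcome~$\rho$ is a \emph{Nash equilibrium} if
  $\Cost_j(\rho)\le\Cost_j(\pi)$ for every player~$j$ and every
  play~$\pi$ consistent with~$\tau_{-j}$.
\end{definition}

In a secure equilibrium, a player is moreover unable to harm the others
for free. For cost profiles $a$ and~$b$, we write $a\prec_j b$
(player~$j$ prefers~$b$) if
\[
  b_j<a_j, \qquad\text{or}\qquad
  b_j=a_j,\ \ b\neq a \ \text{ and }\ b_i\ge a_i \text{ for all } i\in\Pi.
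\]
This strict partial order is the relation used in~\cite{BBDG13}. For two
players it is the one used in~\cite{BBD12}.

\begin{definition}\label{def:SE}
  A profile~$\tau$ with outcome~$\rho$ is a \emph{secure equilibrium} if
  there are no player~$j$ and play~$\pi$ consistent with~$\tau_{-j}$
  such that $\Cost(\rho)\prec_j\Cost(\pi)$.
\end{definition}
In particular, a secure equilibrium is a Nash equilibrium. For both
notions we consider the two questions of~\cite{BBD12}.

\begin{problem}\label{pb:ex}
  Does every game have a finite-memory equilibrium?
\end{problem}

\begin{problem}\label{pb:type}
  Is the type of every equilibrium also the type of a finite-memory one?
\end{problem}

\subsection{Unraveling up to the First Cycle}

A history is \emph{simple} if it repeats no vertex. A \emph{lasso} is a
history~$pv$ such that $p$ is simple and $v$ occurs in~$p$. Every play
begins with exactly one lasso.

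The \emph{first-cycle game}~$\Gc$ is played like~$\G$, but stops as soon
as the history is a lasso. It is thus played on a finite tree, whose
inner nodes are the simple histories and whose leaves are the lassos. A
profile of~$\Gc$ is defined on simple histories only, and its outcome is
a lasso. A lasso~$\lambda$ has the cost profile $\Cost(\lambda)$ defined
above, and Definitions~\ref{def:NE} and~\ref{def:SE} apply to~$\Gc$ with
lassos in place of plays.

\begin{example}
  Consider the following two-player reachability game from~\cite{BBD12}.
  Its edges are $AA$, $AB$, $BC$, $BD$, $CC$, $DE$ and~$EE$, all of
  weight~$1$. Player~1 moves at $v_0=A$, player~2 moves at~$B$, and
  $F_1=\{C\}$, $F_2=\{E\}$. If the game is cut at a fixed depth
  $d\ge2$, then $A^{d-1}BC$ is the outcome of a Nash equilibrium, since
  player~2 has no time left to reach~$E$. No equilibrium of~$\G$ has this
  type. The game~$\Gc$ has no such artifact. Its lassos are $AA$, $ABCC$
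  and~$ABDEE$, with cost profiles $(+\infty,+\infty)$, $(2,+\infty)$ and
  $(+\infty,3)$, and only the first and the last are outcomes of Nash
  equilibria.
\end{example}

\section{Nash Equilibria}\label{sec:NE}

\subsection{Existence of a Nash Equilibrium}\label{sub:ex}

We begin with the main theorem, which answers Problem~\ref{pb:ex} for
Nash equilibria.

\begin{theorem}\label{thm:NE}
  Every quantitative multiplayer reachability/safety game has a
  finite-memory Nash equilibrium.
\end{theorem}

We take an equilibrium of~$\Gc$ and extend it to~$\G$. The first step is
Kuhn's theorem~\cite{Kuh53}, whose usual proof we include for
completeness.

\begin{theorem}[Kuhn]\label{thm:kuhn}
  Let each player~$i$ have a total preorder~$\precsim_i$ on the lassos.
  Then $\Gc$ has a profile~$\sigma$ whose outcome~$\lambda$ satisfies
  $\lambda'\precsim_j\lambda$ for every player~$j$ and every
  lasso~$\lambda'$ consistent with~$\sigma_{-j}$.
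\end{theorem}

\begin{proof}
  Put $\Out(x)=x$ for each lasso~$x$, and treat the simple histories~$p$
  by decreasing length. If $\Last(p)\in V_i$, let $\sigma(p)$ be a
  successor~$v$ of $\Last(p)$ that maximizes $\Out(pv)$
  for~$\precsim_i$, and put $\Out(p)=\Out(p\,\sigma(p))$. The outcome
  of~$\sigma$ is $\lambda=\Out(v_0)$.

  Let $\lambda'$ be consistent with~$\sigma_{-j}$. Whenever
  $pv\le\lambda'$ we have $\Out(pv)\precsim_j\Out(p)$: by the choice of
  $\sigma(p)$ if $\Last(p)\in V_j$, and because $v=\sigma(p)$ otherwise.
  Hence $\lambda'=\Out(\lambda')\precsim_j\Out(v_0)=\lambda$. \qed
\end{proof}

For the second step, let $[h]$ be what remains of a history~$h$ when each
cycle is erased as soon as it closes:
\[
  [v_0]=v_0, \qquad
  [hv]=\text{the shortest prefix of $[h]v$ that ends in~$v$}.
\]
For instance, $[ABCBD]=ABD$. By induction, $[h]$ is a simple history that
ends in $\Last(h)$, its edges form a subsequence of those of~$h$, and
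$[h]=h$ if $h$ is simple. We extend a profile~$\sigma$ of~$\Gc$ to the
profile~$\lift$ of~$\G$ given by
\[
  \lift(h)=\sigma([h]).
\]
It is finite-memory, because $[h]$ takes finitely many values and $[hv]$
depends only on $[h]$ and~$v$.

\begin{proposition}\label{prop:NE}
  If $\sigma$ is a Nash equilibrium of~$\Gc$, then $\lift$ is a Nash
  equilibrium of~$\G$ with the same cost profile.
\end{proposition}

The proof uses the fact that erasing cycles preserves consistency.

\begin{lemma}\label{lem:erase}
  If a history~$h$ is consistent with~$\lift_i$, then $[h]$ is consistent
  with~$\sigma_i$.
\end{lemma}

\begin{proof}
  This is clear for the history~$v_0$. Let $hv$ be consistent
  with~$\lift_i$. By induction $[h]$ is consistent with~$\sigma_i$, and if
  $\Last(h)\in V_i$, then $v=\lift(h)=\sigma([h])$. So $[h]v$ is
  consistent with~$\sigma_i$, and so is its prefix~$[hv]$. \qed
\end{proof}

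\begin{proof}[of Proposition~\ref{prop:NE}]
  Let $\lambda$ and $\rho$ be the outcomes of $\sigma$ and~$\lift$. Since
  $\lift$ extends~$\sigma$, we have $\lambda\le\rho$. For every
  $h\le\rho$, Lemma~\ref{lem:erase} shows that $[h]$ is consistent with
  all the~$\sigma_i$, so $[h]\le\lambda$. Hence $\rho$ visits only
  vertices of~$\lambda$, and $\Cost(\rho)=\Cost(\lambda)$
  by~\eqref{eq:prefix}.

  Now let $\pi$ be a play consistent with~$\lift_{-j}$. We show that
  $\Cost_j(\lambda)\le\Cost_j(\pi)$.
  \begin{enumerate}
  \item[$(i)$] $j\in\Pi_s$. The lasso $\lambda'\le\pi$ is consistent
    with~$\sigma_{-j}$, since $\lift$ extends~$\sigma$. As $\sigma$ is a
    Nash equilibrium, and by~\eqref{eq:prefix},
    \[
      \Cost_j(\lambda)\le\Cost_j(\lambda')=-D_j(\lambda')
      \le-D_j(\pi)=\Cost_j(\pi).
    \]
  \item[$(ii)$] $j\in\Pi_r$. If $\pi$ does not visit~$F_j$, then
    $\Cost_j(\pi)=+\infty$ and we are done. Otherwise let $h$ be the
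    shortest prefix of~$\pi$ ending in~$F_j$. Then $[h]$ ends in~$F_j$
    too, and it is consistent with~$\sigma_{-j}$ by
    Lemma~\ref{lem:erase}. Following~$\sigma$ from~$[h]$ leads to a
    lasso~$\mu$ consistent with~$\sigma_{-j}$. As $\sigma$ is a Nash
    equilibrium and the weights are non-negative,
    \begin{equation}\label{eq:chain}
      \Cost_j(\lambda)\le\Cost_j(\mu)\le w_j([h])\le w_j(h)=\Cost_j(\pi).
    \end{equation}
  \end{enumerate}
  So $\lift$ is a Nash equilibrium. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:NE}]
  Let $\lambda'\precsim_i\lambda$ mean
  $\Cost_i(\lambda')\ge\Cost_i(\lambda)$. Theorem~\ref{thm:kuhn} gives a
  Nash equilibrium~$\sigma$ of~$\Gc$. By Proposition~\ref{prop:NE}, the
  finite-memory profile~$\lift$ is a Nash equilibrium of~$\G$. \qed
\end{proof}

\subsection{Finite-Memory Nash Equilibria of a Given Type}

Proposition~\ref{prop:NE} also answers Problem~\ref{pb:type}, and even
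lets us keep the whole cost profile.

\begin{theorem}\label{thm:NEtype}
  In a game with positive weights, for every Nash equilibrium there is a
  finite-memory Nash equilibrium with the same cost profile, and hence of
  the same type.
\end{theorem}

The idea is to postpone the first cycle with a counter, so that the given
equilibrium restricts to an equilibrium of~$\Gc$.

\begin{proof}
  Let $\tau$ be a Nash equilibrium with outcome~$\rho$. As the weights
  are positive, there is $d\ge1$ such that $w_i(h)>D_i(\rho)$ whenever $h$
  has at least $d$ edges and $D_i(\rho)$ is finite. Replace $V$ by
  $V\times\{0,\dots,d\}$, with initial vertex $(v_0,0)$ and an edge from
  $(u,k)$ to $(v,\min\{k+1,d\})$ for each $(u,v)\in E$. Owners, targets
  and weights are read from the first component. The histories and plays
  of the two games correspond bijectively and have the same costs. A
  finite-memory profile of the new game is finite-memory in the old one,
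  since an automaton can maintain the counter. We may therefore assume
  that every lasso has at least $d$ edges.

  Then for every play~$\pi$, its lasso $\lambda'\le\pi$ and every
  player~$i$,
  \begin{equation}\label{eq:long}
    D_i(\lambda')>D_i(\rho)\quad\Longrightarrow\quad D_i(\pi)>D_i(\rho).
  \end{equation}
  Indeed, the premise makes $D_i(\rho)$ finite. If $\lambda'$
  visits~$F_i$, then $D_i(\pi)=D_i(\lambda')$, and otherwise
  $D_i(\pi)\ge w_i(\lambda')>D_i(\rho)$.

  Let $\sigma$ be the restriction of~$\tau$ to simple histories. Its
  outcome is the lasso $\lambda\le\rho$, and $\Cost(\lambda)=\Cost(\rho)$
  by \eqref{eq:prefix} and~\eqref{eq:long} with $\pi=\rho$. Any
  lasso~$\lambda'$ consistent with~$\sigma_{-j}$ extends, by
  following~$\tau$, to a play~$\pi$ consistent with~$\tau_{-j}$. If we had
  $\Cost_j(\lambda')<\Cost_j(\rho)$, we would get
  $\Cost_j(\pi)<\Cost_j(\rho)$, by~\eqref{eq:prefix} for $j\in\Pi_r$ and
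  by~\eqref{eq:long} for $j\in\Pi_s$. This is impossible, so $\sigma$ is a
  Nash equilibrium of~$\Gc$, and Proposition~\ref{prop:NE} applies. \qed
\end{proof}

\section{Secure Equilibria}\label{sec:SE}

We now turn to secure equilibria in reachability games, starting with
Problem~\ref{pb:ex}. The next theorem is proved in~\cite{BBD12} for two
players and unit weights.

\begin{theorem}\label{thm:SE}
  Every multiplayer reachability game with positive weights has a
  finite-memory secure equilibrium.
\end{theorem}

The construction is unchanged. We only have to examine the case of
equality in~\eqref{eq:chain}.

\begin{proposition}\label{prop:SE}
  Let $\G$ be a reachability game with positive weights. If $\sigma$ is a
  secure equilibrium of~$\Gc$, then $\lift$ is a secure equilibrium
  of~$\G$ with the same cost profile.
\end{proposition}

\begin{proof}
  Let $\lambda$ be the outcome of~$\sigma$. By Proposition~\ref{prop:NE},
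  $\lift$ is a Nash equilibrium with cost profile $\Cost(\lambda)$.
  Suppose that $\Cost(\lambda)\prec_j\Cost(\pi)$ for a play~$\pi$
  consistent with~$\lift_{-j}$. Then $\Cost_j(\pi)=\Cost_j(\lambda)$.

  The lasso $\lambda'\le\pi$ is consistent with~$\sigma_{-j}$, and
  $\Cost_i(\lambda')\ge\Cost_i(\pi)$ for all~$i$ by~\eqref{eq:prefix}. We
  claim that equality holds for $i=j$. This is clear if $\pi$ does not
  visit~$F_j$. Otherwise all the terms of~\eqref{eq:chain} are equal, so
  $w_j([h])=w_j(h)$. As the weights are positive, no edge of~$h$ has been
  erased. Thus $h$ is simple, $h\le\lambda'$, and $\lambda'$ visits~$F_j$,
  which proves the claim. It follows that
  $\Cost(\lambda)\prec_j\Cost(\lambda')$, although $\sigma$ is secure.
  \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:SE}]
  Extend each~$\prec_i$ to a linear order on the finitely many cost
  profiles of lassos, and let $\precsim_i$ compare lassos accordingly.
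  Theorem~\ref{thm:kuhn} gives a secure equilibrium of~$\Gc$, to which we
  apply Proposition~\ref{prop:SE}. \qed
\end{proof}

\begin{remark}
  Zero weights cannot be allowed in Theorem~\ref{thm:SE}. Let player~1
  choose at $v_0=A$ between a loop with weights $(0,1)$ and an edge with
  weights $(1,1)$ to an absorbing vertex~$B$, and let $F_1=F_2=\{B\}$. The
  play $A^kB^\omega$ has cost profile $(1,k)$. Player~1 prefers it to
  $A^\omega$ and prefers $A^{k+1}B^\omega$ to it, so there is no secure
  equilibrium.
\end{remark}

Finally we answer Problem~\ref{pb:type} for two players, which is the case
treated in~\cite{BBD12}.

\begin{theorem}\label{thm:SEtype}
  In a two-player reachability game with positive weights, for every
  secure equilibrium there is a finite-memory secure equilibrium with the
  same cost profile, and hence of the same type.
\end{theorem}

\begin{proof}
  Let $\tau$ be a secure equilibrium with outcome~$\rho$. Add the counter
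  and define~$\sigma$ as in the proof of Theorem~\ref{thm:NEtype}, so that
  $\sigma$ is a Nash equilibrium of~$\Gc$ with cost profile $\Cost(\rho)$.
  By Proposition~\ref{prop:SE}, it suffices to show that $\sigma$ is
  secure. If it is not, we can write $\Pi=\{i,j\}$ and find a
  lasso~$\lambda'$ consistent with~$\sigma_{-j}$ such that
  $D_j(\lambda')=D_j(\rho)$ and $D_i(\lambda')>D_i(\rho)$.
  Following~$\tau$ from~$\lambda'$ gives a play~$\pi$ consistent
  with~$\tau_{-j}$. It satisfies $D_j(\pi)\le D_j(\rho)$
  by~\eqref{eq:prefix} and $D_i(\pi)>D_i(\rho)$ by~\eqref{eq:long}. Hence
  $\Cost(\rho)\prec_j\Cost(\pi)$, although $\tau$ is secure. \qed
\end{proof}

\section{Conclusion and Perspectives}

The existence and type-preservation theorems of~\cite{BBD12} all follow
from one construction: play an equilibrium of the first-cycle game on the
history with its cycles erased. The memory states are the simple
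histories, of which there may be on the order of $(|V|-1)!$ in
Theorems~\ref{thm:NE} and~\ref{thm:SE}. When small memory is the aim, the
constructions of~\cite{BDS13,Mai24} remain preferable.

Proposition~\ref{prop:SE} uses the fact that stopping a play early never
lowers a cost, which fails for safety players. It would be interesting to
know whether an equally short argument gives secure equilibria when both
kinds of objective are present.

\end{document}
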